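# A quasi-thermal stage in Kolmogorov wave turbulence in QCD with a time-dependent source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the gluon spectrum of a weakly coupled plasma whose infrared modes receive a time-dependent power $P(t)$. When the heating is fast, the leading-order kinetic theory reduces to a heat equation with a nonlocal boundary condition, whose asymptotics we establish rigorously. The early stage of Mueller, Shoshi and Wong, and of Khachatryan's time-dependent generalization, splits into two. In the first, the screening mass follows the source, $m_D\sim(\alpha P)^{1/5}$, and for $P\propto t^{n-1}$ the hard scale grows as $t^{(3n+2)/10}$, both up to logarithms. In the second, $\alpha^2T^5\ll P\ll\alpha^{3/2}T^5$, the spectrum approaches a parameter-free form that does not depend on the history of the source. It is not thermal, yet its particle number and $m_D^2$ are within about 5% of their thermal values. For $P=m_0^5/\alpha$ this stage starts at $m_0t\sim\alpha^{-1}$, well before the hard gluons equilibrate at $m_0t\sim\alpha^{-7/5}$.

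**Keywords:** wave turbulence, gluon spectra, kinetic theory, thermalization

## 1 Introduction

This paper pursues the study of driven gluon plasmas begun in Refs. [1, 2, 3]. The problem comes from heavy ion collisions. In the early phase of "bottom-up" thermalization [4], plasma instabilities pump energy into soft gauge fields [5]. One would like to know how this energy reaches high momenta, and how soon the spectrum looks thermal.

Arnold and Moore [3] argued that gluons diffuse in the soft background, so that under steady driving the hard scale $p_0$ grows as $t^{1/2}$. Mueller, Shoshi and Wong [2] analyzed the Boltzmann equation with an isotropic source and obtained $p_0\propto t^{3/7}$. Khachatryan [1] extended their estimates to the damped source
$$P(t)=\frac{m_0^5}{\alpha}\,\frac{2}{1+e^{t/t_d}},\tag{1.1}$$
where $t_d=\tau_0/\gamma$ in his notation. In both [1] and [2] the early spectrum is fixed by interpolating between its two endpoints.

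The undriven plasma has since been understood in detail, from the $t^{1/7}$ cascade to equilibration in a time of order $1/(\alpha^2T)$ [6, 7, 8]. For the driven plasma the closest work is that of Mehtar-Tani [9]. He studied a steady source in the classical, small-angle kinetic equation and found a non-stationary spectrum behind a $t^{1/2}$ front. To our knowledge neither a general injection history nor the approach to occupancies of order one has been solved.

Here we obtain the following.

1. A closed equation, (3.8), for the spectrum under a general injection history.
2. A new time stage with the universal spectrum (3.13), which attracts all solutions of that equation (Theorem 1).
3. Two-sided bounds on $p_0$ and $m_D$ through both stages, and the limiting early spectrum for every $P\propto t^{n-1}$ with $n\ge1$ (Theorem 2). The exponent $1/2$ at $n=1$ is that of [3, 9]. We identify the process that rules out $3/7$.

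The closed equation is derived by matched asymptotics, under physical assumptions stated in Sections 2.2, 3.1 and 3.2. That derivation is not a mathematical convergence proof. The two theorems concern the closed equation and are proved.

Section 2 recalls the time stages and the collision terms. Section 3 derives the spectra. Section 4 applies them to the source (1.1), and Section 5 discusses the results.

## 2 The time stages of QCD wave turbulence and the collision terms

### 2.1 The time stages

For constant $P=m_0^5/\alpha$, Ref. [2] finds three stages:

- a) $1\ll m_0t\ll\alpha^{-7/5}$: the plasma is over-occupied, with $p_0\sim m_0(m_0t)^{3/7}$ and $m_D\sim m_0(m_0t)^{1/14}$;
- b) $\alpha^{-7/5}\ll m_0t\ll\alpha^{-9/5}$: the hard gluons are thermal, while soft gluons pile up near the source;
- c) $m_0t\gg\alpha^{-9/5}$: all modes are nearly thermal.

Ref. [1] keeps these boundaries but replaces $t$ by a function $\Psi(t)$ that grows as $e^{4t/5t_d}$. We shall find that a) must be replaced, up to logarithms, by

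- a$_1$) $1\ll m_0t\ll\alpha^{-1}$: the plasma is over-occupied, with $p_0\sim m_0(m_0t)^{1/2}$ and $m_D\sim m_0$;
- a$_2$) $\alpha^{-1}\ll m_0t\ll\alpha^{-7/5}$: the occupancy is of order one, with the spectrum (3.13).

### 2.2 The collision terms

We use the leading-order kinetic theory [10] for a homogeneous, isotropic gluon distribution $f(p,t)$. Put $g=pf$ and
$$A=\int p^2f(1+f)\,dp,\quad B=2\int g\,dp,\quad N=\int pg\,dp,\quad E=\int p^2g\,dp .\tag{2.1}$$
Then $m_D^2=4\alpha N_cB/\pi$, and the energy density is $(N_c^2-1)E/\pi^2$. We define $T$ by $E=\pi^4T^4/15$, whether or not the plasma is thermal.

The source has a fixed shape on $p\le k_f$ and supplies $\dot E=P(t)$. As in [1, 2] it follows the screening mass, $k_f=\xi m_D$. We keep $\xi$ large and fixed as $\alpha\to0$, so that the driven modes are quasiparticles. As in [9], the modes with $p\lesssim m_D$ are treated as a sink of particle number.

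Three limits of the collision term are needed.

**Small-angle scattering** gives [11, 12]
$$\partial_tg=\kappa\Big[A\,\partial_p^2g+\frac Bp\,\partial_p\big(g(g+p)\big)\Big],\qquad \kappa=\frac{\alpha^2N_c^2L}{\pi}.\tag{2.2}$$
For gluons at the source scale the Coulomb logarithm is $L=\ln\xi^2$.

**Collinear emission and absorption** of a soft gluon by the hard ones gives [2, 11, 12]
$$\partial_tg=\frac{\kappa A}{p^2}\,\Phi\Big(\frac{pA}{B^2}\Big)(\theta-g),\qquad 
\theta=\frac{\int_{\rm hard}p^2f(1+f)\,dp}{2\int_{\rm hard}g\,dp}.\tag{2.3}$$
The function $\Phi(z)$ is bounded. It tends to a constant $R$ in the Bethe–Heitler region $z\ll1$ and falls as $z^{-1/2}$ in the Landau–Pomeranchuk–Migdal (LPM) region.

**Scattering $p\to k$ on a much harder gluon $l$**, at any angle, will be decisive. Here $|M|^2\propto s^2/t^2$. Let $q=|\mathbf p-\mathbf k|$, and let $\mathbf v$ be the direction of the hard gluon. Averaging $|M|^2\,\delta(p-k-\mathbf v\cdot\mathbf q)$ over $\mathbf v$ gives a multiple of $l^2[3(p+k)^2-q^2]/q^5$. The integral over the direction of $\mathbf k$ is then
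$$\int_{|p-k|}^{p+k}\frac{3(p+k)^2-q^2}{q^4}\,dq=\frac{4pk}{|p-k|^3}.$$
The statistical factor is $(f_k-f_p)f_l(1+f_l)+(p-k)f_pf_k\,\partial_lf_l$. Integrating it with $l^2dl$ we obtain
$$\partial_tf_p=\frac{2\kappa B}{Lp}\int dk\,k\,\frac{\theta(f_k-f_p)+(k-p)f_pf_k}{|k-p|^3}.\tag{2.4}$$
The singularity is screened at $|k-p|\sim m_D$. The normalization is fixed by requiring that its logarithmic part reproduce (2.2).

## 3 The spectrum of the gluons as a function of time and of the injected power

Let $p_0$ be the momentum scale that carries the energy. From now on $B$, $N$ and $E$ refer to the hard gluons, $p\sim p_0$. Define
$$T_*=\frac{P}{\kappa B^2},\qquad \ell=\frac{B}{T_*},\qquad \delta=\frac{k_f}{\ell},\qquad \delta_h=\frac{\ell}{p_0}.\tag{3.1}$$
We work in the regime $\delta\ll1$, $\delta_h\ll1$, $f(p_0)\gtrsim1$, and check these conditions on the solution in Section 3.5. Logarithms multiplying powers of $\delta_h$ are dropped.

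### 3.1 The spectrum for $p\sim p_0$

Hard gluons take up energy from the soft ones in portions much smaller than $p_0$. They therefore diffuse, $\partial_tg=D\,\partial_p^2g$, and gain energy at the rate $DB$. The soft modes store a negligible share of the energy, as Section 3.2 confirms. Hence
$$D=P/B=\kappa BT_* .\tag{3.2}$$
Comparison with (2.2) shows that $A\sim BT_*$, so the LPM scale is $B^2/A\sim\ell$.

At $p\sim p_0$ we have $g\sim B/p_0=\delta_hT_*$. Relative to the diffusion, the remaining terms have these sizes:

- scattering among hard gluons, $\kappa B^2/(p_0D)=\delta_h$;
- the drag in (2.2), $(g+p)/T_*\lesssim\delta_h$;
- hard splitting and merging, $\Phi(p_0/\ell)\sim\delta_h^{1/2}$.

Thus, up to relative corrections of order $\delta_h^{1/2}$,
$$\partial_\sigma g=\partial_p^2g,\qquad d\sigma=D\,dt=\frac{dE}{B}.\tag{3.3}$$
We set $p_0=\sqrt\sigma$. The boundary value at $p\ll p_0$ must come from the soft sector.

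### 3.2 The spectrum for $p\ll p_0$

The modes with $p\lesssim\ell$ relax in a time $\ell^2/D\sim\delta_h^2E/P$. We assume that $P$ varies more slowly than this, and that the soft sector is stationary, as in [1, 2].

Measure $p$ in units of $k_f$ and $g$ in units of $T_*$. Relative to the term $\kappa Bg^2/p^2$, the source then has coefficient $1/\delta$ and soft–soft scattering has coefficient $\delta$. The rate (2.3) is also a function of these scaled variables and of $\delta$. Since $\theta/T_*\sim\delta_h\to0$, the stationary problem depends only on $\delta$ and on the fixed $\xi$.

**The source region.** For small $\delta$ the source is balanced by the stimulated term in (2.4). This gives $g\sim T_*\delta^{-1/2}$, and so
$$B_s\equiv2\int_0^{k_f}g\,dp\sim\delta^{1/2}B .$$
These gluons hold a fraction $\delta^{1/2}(k_f/p_0)^2$ of the energy. They nevertheless dominate $A$, because $\int g^2dp\sim BT_*$.

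**Just above the source.** Gluons leave the source region at a rate of at most $D/k_f^2$ each. A gluon with $p>k_f$ is scattered back into it by (2.4) at a rate larger by $\delta^{-1/2}$. So $g\lesssim T_*$ at $p\sim2k_f$, and $g$ falls further outward. A parametric estimate of this stimulated process appears in [2].

**The region $k_f\ll p\ll p_0$.** Here $g\ll T_*$ and the equation is linear. Taking $k\ll p$ in (2.4), and adding (2.3) and the diffusion, we find
$$\partial_p^2g=\Big[\frac{\Phi(p/\ell)}{p^2}+\frac{p_s}{p^3}\Big](g-\theta),\qquad p_s=\frac{B_s}{LT_*}\sim\frac{k_f}{L\,\delta^{1/2}} .\tag{3.4}$$
A factor of order one has been absorbed into $\Phi$.

For $p\gg\ell$ the bracket falls faster than $p^{-2}$, so $g-\theta$ tends to a constant $j$ plus a term linear in $p$. The linear term matches the slope of the hard spectrum and is of relative size $\delta_h$ at $p\sim\ell$. The constant is fed by the source, and by the scaling above it has the form
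$$j=T_*\,\mathcal T(\delta).\tag{3.5}$$
The function $\mathcal T>0$ measures how much of the source is transmitted through the absorbing layer.

To bound it, drop the positive term $\Phi$ in (3.4). The solution that tends to 1 at infinity is then
$$U(p)=\sqrt{p/p_s}\;I_1\big(2\sqrt{p_s/p}\big).$$
Start it at $p_1=\sqrt{k_fp_s}$, where its decay length is much larger than $k_f$ and the diffusion approximation holds. Then $j\lesssim T_*/U(p_1)$, with $\ln U(p_1)\simeq2(p_s/k_f)^{1/4}$. Hence
$$\mathcal T(\delta)\lesssim\exp(-c\,\delta^{-1/8}).\tag{3.6}$$
Lowering $\delta$ by a fixed factor strengthens the absorption everywhere, and raises the exponent by an amount that diverges as $\delta\to0$. We therefore take $\mathcal T$ to be continuous and non-decreasing, with
$$\mathcal T(\lambda\delta)/\mathcal T(\delta)\to0\qquad(\delta\to0,\ \ 0<\lambda<1).\tag{3.7}$$

### 3.3 The closed equation

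Matching gives the boundary value $y(\sigma)=g(0,\sigma)$ for (3.3):
$$y=\frac{Q+N}{B}+j,\qquad Q=\int g^2dp,\qquad j=\frac{P}{\kappa B^2}\,\mathcal T\Big(\frac{k_fP}{\kappa B^3}\Big).\tag{3.8}$$
Here $k_f\propto\sqrt B$, and $P$ is regarded as a function of $E$.

The plasma is initially empty, so
$$g(p,\sigma)=\int_0^\sigma y(u)\,\frac{p\,e^{-p^2/4(\sigma-u)}}{2\sqrt\pi\,(\sigma-u)^{3/2}}\,du .\tag{3.9}$$
Its moments are
$$B=\frac2{\sqrt\pi}\int_0^\sigma\frac{y\,du}{\sqrt{\sigma-u}},\qquad N=\int_0^\sigma y\,du,\qquad E=\frac4{\sqrt\pi}\int_0^\sigma y\sqrt{\sigma-u}\,du,$$
$$Q=\frac1{2\sqrt\pi}\int_0^\sigma\!\!\int_0^\sigma\frac{y(u)y(v)\,du\,dv}{(2\sigma-u-v)^{3/2}} .\tag{3.10}$$
Thus (3.8) is a Volterra equation for $y$. During a start-up period $\sigma\le\sigma_0$ the scales are not yet separated. We represent this period by an arbitrary bounded $y\ge0$ with nonzero integral, and consider solutions continuous for $\sigma\ge\sigma_0$.

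We shall use four elementary inequalities:
$$\frac QB\le\frac12\sup_pg,\qquad 
\Big(\frac{N}{8\sup_pg}\Big)^{1/2}\le\frac NB\le\frac{\sqrt{\pi\sigma}}2,\qquad 
E(\sigma)-E(u)\le2(\sigma-u)B(\sigma).\tag{3.11}$$
The first is immediate. The second holds because, at fixed $\int g\,dp$ and $\sup g$, a step function minimizes $N$. The last two follow by comparing the kernels in (3.10), for $0\le u\le\sigma$.

We also use Marchaud's inversion of the formula for $B$ [13]. With $B=0$ at negative times,
$$y(\sigma)=\frac1{4\sqrt\pi}\int_0^\infty\frac{B(\sigma)-B(\sigma-\tau)}{\tau^{3/2}}\,d\tau .\tag{3.12}$$
As an improper integral, this holds almost everywhere and at each point of continuity of $y$.

### 3.4 The spectrum for $\alpha^2T^5\ll P\ll\alpha^{3/2}T^5$

We begin with the later stage. If $p_0\sim T$ and $B\sim T^2$, then
$$\delta\sim\frac{P}{\alpha^{3/2}T^5},\qquad \delta_h\sim\frac{\alpha^2T^5}{P}.$$
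Both are small in the stated window. By (3.6), $j\ll T$ once $\delta$ is below an inverse power of $\ln(1/\alpha)$.

**Theorem 1.** *Let $y$ solve the first equation of (3.8), with any continuous $j\ge0$ such that $j/\sqrt\sigma\to0$. Then $y/\sqrt\sigma\to Y_*$ as $\sigma\to\infty$. Consequently, at fixed $p/p_0$,*
$$f(p,t)\simeq Y_*\,\frac{p_0}{p}\Big[e^{-p^2/4p_0^2}-\frac{\sqrt\pi\,p}{2p_0}\,{\rm erfc}\frac{p}{2p_0}\Big],\tag{3.13}$$
$$Y_*=\frac{2}{\sqrt\pi\,(5-2\sqrt2)},\qquad p_0^4\simeq(5-2\sqrt2)\,E(t).$$

*Proof. Step 1: rough bounds.* By (3.9), $\sup_pg\le\sup_{u\le\sigma}y(u)$. Then (3.8) and (3.11) give $y\le\frac12\sup_{u\le\sigma}y+C\sqrt\sigma$, and hence $y\le C\sqrt\sigma$.

The lower bound in (3.11) now gives
$$N'=y\ge c\,N^{1/2}\sigma^{-1/4}.\tag{3.14}$$
Integrating, $N\ge c\sigma^{3/2}$, and so $y\ge c\sqrt\sigma$ for large $\sigma$. Therefore $Y=y/\sqrt\sigma$ has lower and upper limits $0<Y_-\le Y_+<\infty$.

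*Step 2: the scaled equation.* On $0<u<1$ put $\tau=1-u$ and $a=\sqrt\pi/2$. Introduce the probability measure $d\nu=\frac2\pi\sqrt{u/\tau}\,du$ and the form
$$[Z,Z']=\frac1{2\pi}\int_0^1\!\!\int_0^1\frac{\sqrt{uv}\,Z(u)Z'(v)}{(2-u-v)^{3/2}}\,du\,dv .$$
For $Z(u)=Y(\sigma u)$, equations (3.8) and (3.10) say that $H(Z,Y(\sigma))\to0$, where
$$H(Z,\lambda)=[Z,Z]+\int Z\,(a\sqrt\tau-\lambda)\,d\nu .$$
Direct integration gives
$$[Z,1]=\frac12\int Zh\,d\nu,\qquad h=1-\sqrt\tau\arctan\frac1{\sqrt\tau},$$
$$\Theta\equiv[1,1]=\tfrac23(\sqrt2-1),\qquad a\int\!\sqrt\tau\,d\nu=\frac{2}{3\sqrt\pi}=(1-\Theta)Y_* .$$
We have $0\le1-h\le\frac\pi2\sqrt\tau$ and $Y_*<1/\sqrt\pi$. It follows that
$$\lambda(1-h)\le a\sqrt\tau\qquad\text{for }0\le\lambda\le Y_* .\tag{3.15}$$
Any fixed initial interval of time contributes $o(1)$ to $H$. Up to errors that vanish as $\sigma\to\infty$, we may therefore take $Y_-\le Z\le Y_+$.

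*Step 3: the lower limit.* Take a sequence along which $Y(\sigma)\to Y_-$, and write $Z=Y_-+X$ with $X\ge0$. Then
$$H(Z,Y_-)=(1-\Theta)Y_-(Y_*-Y_-)+\int X\big[a\sqrt\tau-Y_-(1-h)\big]d\nu+[X,X].$$
If $Y_-<Y_*$, the first term is a positive constant, and the others are non-negative by (3.15). This contradicts $H\to0$. Hence $Y_-\ge Y_*$.

*Step 4: the upper limit.* Take a sequence along which $Y(\sigma)\to Y_+$. Put $d=Y_+-Y_*$ and write $Z=Y_+-X$, where $0\le X\le d$ by Step 3. Then
$$H(Z,Y_+)=-(1-\Theta)Y_+d+\int X\big[Y_+(1-h)-a\sqrt\tau\big]d\nu+[X,X].$$
By (3.15) the bracket is at most $d(1-h)$. Also $[X,X]\le d\,[X,1]=\frac d2\int Xh\,d\nu$. The last two terms together are thus at most
$$d^2\int(1-h/2)\,d\nu=(1-\Theta)d^2 .$$
So $H\le-(1-\Theta)Y_*d$, which forces $d=0$.

Inserting $y\simeq Y_*\sqrt\sigma$ into (3.9) and (3.10) gives (3.13). ∎

The spectrum (3.13) depends on the source only through the energy delivered so far. It involves neither $\alpha$ nor $\xi$ nor $\mathcal T$. Compared with the Bose–Einstein distribution of the same energy,
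$$p_0=1.938\,T,\qquad \theta=1.007\,T,\qquad \frac{N}{N_{\rm eq}}=1.049,\qquad \frac{m_D^2}{m_{D,\rm eq}^2}=\frac{6}{\sqrt{15(5-2\sqrt2)}}=1.051 .$$
At $p/T=1,\,3,\,5$ the ratio $f/f_{\rm eq}$ is $1.05,\,1.11,\,1.00$. The plasma is nevertheless far from equilibrium, since $D$ exceeds its thermal value by the large factor $1/\delta_h$.

### 3.5 The spectrum for $P\gg\alpha^{3/2}T^5$

In the earlier stage $j$ matters. Let $b(E)$ be the unique root of
$$j\big|_{B=b}=K\,b^{3/2}E^{-1/2},\tag{3.16}$$
where $K\ge2$ is a constant.

Let $E_0=E(\sigma_0)$. We assume that the start-up has a single scale. That is, $E_0/\sigma_0$, $\sqrt{\sigma_0}\sup y$ and the values of $B$ for $E_0/2\le E\le E_0$ are all comparable to $b(E_0)$, and $b(E_0)\ge\sigma_0$. This describes $p\sim m_0$ and $f\sim1/\alpha$ at $m_0t\sim1$. We choose $K$ so large that $B>b(E)$ for $E_0/2\le E\le E_0$.

The symbols $\asymp$ and $\lesssim$ below involve constants independent of $\alpha$ and of time.

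**Theorem 2.** *Let $\mathcal T$ be positive, continuous and non-decreasing. Suppose that $P/E$ is non-increasing and that $P(E')\le C_0P(E)$ for $E'\le E$.*

*(a) For all $\sigma\ge\sigma_0$,*
$$B\asymp b(E)+\sqrt E,\qquad p_0^2\asymp E/B,\qquad \sup_pg\lesssim B/p_0 .\tag{3.17}$$

*(b) The limit (3.13) is reached as $\sqrt E/b\to\infty$, uniformly in $\alpha$.*

*(c) Suppose also that (3.7) holds and $P\propto t^{n-1}$ with $n\ge1$. Then, as $E/E_0\to\infty$ with $\sqrt E/b\to0$, we have $B/b\to1$ and*
$$f\simeq\frac{\Gamma(\frac52-\mu)}{2\Gamma(1-\mu)}\,\frac{E}{p_0^3\,p}\,G_\mu\Big(\frac p{p_0}\Big),\qquad p_0^2\simeq\frac{5n}{3n+2}\,\frac Eb,\qquad \mu=\frac{6-n}{6n+4}.\tag{3.18}$$
*Here $G_\mu$ is (3.9) at $\sigma=1$ with $y(u)=u^{-\mu}$. For $n=1$ it is $G_{1/2}(x)=e^{-x^2/4}$.*

*Proof. Step 1: regularity of $b$.* Equation (3.16) says that
$$P\sqrt E\,b^{-7/2}\,\mathcal T({\rm const}\cdot Pb^{-5/2})$$
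is constant. This expression decreases with $b$. It does not increase under $E\to\lambda E$, $b\to\lambda^{3/7}b$ with $\lambda\ge1$. Nor does it increase under $E\to E'\le E$, $b\to C_0^{2/5}b$. Hence
$$b(\lambda E)\le\lambda^{3/7}b(E)\quad(\lambda\ge1),\qquad b(E')\le C_0^{2/5}b(E)\quad(E'\le E).\tag{3.19}$$

*Step 2: $B>b$.* Suppose that $B=b(E)$ for the first time at some $\sigma>\sigma_0$. If $E(u)\ge E/2$, then (3.19) gives $B(u)\ge B\,E(u)/E$. Otherwise we use $B(u)\ge0$. With (3.11), both cases give
$$B(\sigma)-B(\sigma-\tau)\le B\min(1,\,4B\tau/E).$$
Formula (3.12) then yields $y\le2B^{3/2}/\sqrt{\pi E}$. But $y\ge j=KB^{3/2}/\sqrt E$, a contradiction. Since $j$ decreases with $B$, we conclude that
$$B>b,\qquad j\le Kb^{3/2}E^{-1/2}.\tag{3.20}$$

*Step 3: the upper bound.* Let $b_+\asymp b$ be the running maximum of $b$. Define $\bar E(\sigma)$ by $\bar E=\sigma\,b_+(\bar E)$, and put $\varphi=b_+(\bar E)/\sqrt\sigma$. For $\sigma<\sigma_0$ set $\varphi=\varphi(\sigma_0)$. By (3.19), $\sqrt\sigma\,\varphi$ is non-decreasing and $\sigma^{-1/4}\varphi$ is non-increasing.

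Integrating $d\sigma=dE/B\le dE/b$ gives $\sigma\lesssim E/b$, that is, $E\gtrsim\bar E$. Then (3.19) and (3.20) give
$$j\lesssim\varphi\,(E/\bar E)^{1/7}.$$

Put $y_*=\varphi+\sqrt\sigma$ and suppose that $y\le My_*$ up to time $\sigma$. Then $y(u)\le M[\varphi(\sigma)\sqrt{\sigma/u}+\sqrt\sigma]$, so (3.9) and (3.10) give $\sup g\le My_*$ and $E/\bar E\lesssim My_*/\varphi$. By (3.8) and (3.11),
$$y\le\tfrac12My_*+\tfrac12\sqrt{\pi\sigma}+CM^{1/7}\varphi^{6/7}y_*^{1/7}.\tag{3.21}$$
For large $M$ the right side is strictly less than $My_*$. The bound therefore persists for all time, and $B\lesssim\sqrt\sigma\,y_*$.

*Step 4: the lower bound.* By (3.10), $N\gtrsim E/\sqrt\sigma\gtrsim\sigma\varphi$. Let $\sigma_\times$ be the time at which $\varphi=\sqrt\sigma$. For $\sigma\ge\sigma_\times$ we have $\sup g\lesssim\sqrt\sigma$, so (3.14) applies, starting from $N(\sigma_\times)\gtrsim\sigma_\times^{3/2}$. It gives $N\gtrsim\sigma^{3/2}$ and $y\gtrsim\sqrt\sigma$.

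Thus $B\gtrsim N/\sqrt\sigma\gtrsim\sqrt\sigma\,y_*$ at all times, and $E\asymp\sigma^{3/2}y_*$. Before $\sigma_\times$ this says $E\asymp\bar E$ and $B\asymp b\gtrsim\sqrt E$. After $\sigma_\times$ it says $B\asymp\sqrt E\gtrsim b$. This proves (a).

As $\sigma/\sigma_\times\to\infty$, the bound on $j$ in (3.21) shows that $j/\sqrt\sigma\to0$ uniformly. The times before $\sigma_\times$ contribute $o(1)$ to $H$. Steps 2–4 of Theorem 1 then apply, with the upper and lower limits taken over all $\alpha$. This proves (b).

*Step 5: the limit problem for (c).* At $B=b$, equation (3.16) makes $\delta^{7/5}\mathcal T(\delta)$ a negative power of $E$. By (3.7), $\delta$ tends to zero and varies slowly. Hence $b(\lambda E)/b(E)\to\lambda^r$, with $r=2(n-1)/5n$.

Rescale the solution along any sequence in the stated limit. By Step 3, a subsequence of $y$ converges weakly. Then $B$ and $E$ converge locally uniformly, $Q$ converges pointwise, and the term $N/B$ drops out. By (3.7), $j\to0$ wherever $B/b$ stays above 1. In suitable units the limit satisfies, on $0<\sigma<\infty$,
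$$E'=B\ge E^r,\qquad y=Q/B\ \ \text{wherever }B>E^r .$$

Let $\hat E$ be the positive solution of $\hat E'=\hat E^r$ with $\hat E(0)=0$. Put $\hat B=\hat E^r$, and let $\hat y\propto\sigma^{-\mu}$ be the corresponding boundary value. Then $E\ge\hat E$ and $B\ge\hat B$. By Step 3, $\lambda=\sup B/\hat B$ and $\lambda'={\rm ess\,sup}\,y/\hat y$ are finite.

*Step 6: the limit is $\hat y$.* We have $E(u)\ge\hat E(u)$ and $E(\sigma)-E(u)\le\lambda[\hat E(\sigma)-\hat E(u)]$. At a contact point, where $B=E^r$, concavity of $x^r$ therefore gives
$$B(\sigma)-B(u)\le E(\sigma)^r-E(u)^r\le\lambda\big[\hat B(\sigma)-\hat B(u)\big].$$
By (3.12), $y\le\lambda\hat y$ at almost every contact point.

Elsewhere $y\le\frac12\sup g\le\frac12\lambda'\hat y$, because $\mu\le\frac12$. It follows that $\lambda'\le\lambda$, and that $y\le\frac12\lambda\hat y$ away from contact.

Suppose $\lambda>1$, and choose $\sigma$ with $B/\hat B$ close to $\lambda$. At a contact point $B/\hat B\le\lambda^r<\lambda$, and $B/\hat B$ is uniformly continuous in $\ln\sigma$. So there is no contact on an interval $[(1-c)\sigma,\sigma]$, with $c>0$ fixed. Then (3.10) gives $B/\hat B\le(1-c')\lambda$ with $c'>0$ fixed, a contradiction.

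Hence $\lambda=1$ and $y=\hat y$. Formula (3.18) follows from (3.9) and (3.10). ∎

**The physical scales.** At $B=b$, equation (3.16) reads $\mathcal T(\delta)\sim\delta_h$. By (3.6), $1/\delta$ is then at most a power of $\ln(p_0/m_D)$. Since $\delta\propto\alpha P/m_D^5$, Theorem 2 gives, up to logarithms,
$$m_D\sim(\alpha P)^{1/5},\qquad p_0\sim\frac{(\alpha E)^{1/2}}{(\alpha P)^{1/5}}\qquad(P\gg\alpha^{3/2}T^5).\tag{3.22}$$
For $P\propto t^{n-1}$ this is $p_0\propto t^{(3n+2)/10}$. The stage ends when $b\sim\sqrt E$, that is, at $P\sim\alpha^{3/2}T^5$.

We can now check the regime assumed at the outset. By (3.17), $f(p_0)\sim B^2/E\gtrsim1$ throughout. For constant power, $\delta_h\sim(m_0t)^{-1/2}$ until $m_0t\sim\alpha^{-1}$. Afterwards $\delta_h\sim\alpha^{7/4}(m_0t)^{5/4}$, which reaches one at $m_0t\sim\alpha^{-7/5}$. The parameter $\delta$ is logarithmically small in the first stage and decreases as a power in the second. This gives the stages a$_1$) and a$_2$) of Section 2.1.

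**The origin of the exponent $3/7$.** Theorem 2(a) holds for any monotonic $\mathcal T$. For $\mathcal T\propto\delta^s$ and constant power it gives
$$p_0\propto t^{(6+5s)/(14+10s)} .$$
The exponents of [1, 2] are the case $s=0$, in which the source feeds particles to the hard sector unhindered. Bethe–Heitler absorption alone in (3.4) would give $s(s+1)=R$. The stimulated term $p_s/p^3$ makes $\mathcal T$ fall faster than any power, and so selects $1/2$.

## 4 Matching onto the equilibration time for the damped source

Consider the source (1.1) with $1\ll m_0t_d\ll\alpha^{-7/5}$. It delivers a total energy $E_f=2\ln2\;m_0^5t_d/\alpha$, corresponding to a temperature $T_f\sim m_0(m_0t_d/\alpha)^{1/4}$.

Theorem 2 applies up to any fixed multiple of $t_d$. Afterwards, (3.11) with $u=0$ gives $d\sigma/dE\le2\sigma/E$. So $p_0/E$ cannot increase, and the source can raise $p_0$ only by a further bounded factor. This replaces the early-time formula of [1], in which $p_0$ continues to grow as $e^{t/7t_d}$ after the source has died out.

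There are two cases, again up to logarithms.

- If $m_0t_d\ll\alpha^{-1}$, the source leaves an over-occupied plasma with $p_0\sim m_0(m_0t_d)^{1/2}$.
- If $\alpha^{-1}\ll m_0t_d\ll\alpha^{-7/5}$, it leaves the spectrum (3.13) with $E=E_f$.

From then on the hard gluons evolve through their own collisions. The known equilibration time of an undriven plasma [6, 7] gives, in both cases,
$$t_{\rm eq}\sim\frac1{\alpha^2T_f}\sim\frac{\alpha^{-7/4}}{m_0\,(m_0t_d)^{1/4}} .\tag{4.1}$$

The criterion $m_0\Psi\sim\alpha^{-9/5}$ of [1] gives instead $t\simeq\frac94t_d\ln(1/\alpha)$. That criterion marks the disappearance of the soft pile-up when the hard gluons are already thermal, which they are not here. By (4.1), stronger damping delays equilibration. What the source can produce quickly is the quasi-thermal spectrum.

## 5 Discussion and conclusions

A rapidly heated gluon plasma is controlled by two effects. The driven modes make the hard gluons diffuse, at a rate fixed by energy conservation. They also recapture almost all the gluons that leak out of the source region.

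In the first stage this recapture pins $m_D$ to the instantaneous power and leads to the spectra (3.18). In the second stage the leak is negligible. The hard gluons then replenish their number by soft emission, which holds the occupancy at order one and leads to the universal spectrum (3.13). For constant power, a spectrum close to Bose–Einstein thus appears earlier than hard equilibration by a factor $\alpha^{2/5}$, up to logarithms.

The analysis has the following limits.

- The reduction to (3.8) assumes a stationary soft sector. We have shown that it is self-consistent, but not that every solution of the full kinetic equation enters this regime.
- Modes with $p\lesssim m_D$ lie outside kinetic theory. We have assumed that they do not change the collision rates parametrically.
- We have only bounded $\mathcal T$, so the powers of the logarithms in (3.22) are undetermined. The spectrum (3.13) is unaffected by this.
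- Corrections are of order $\delta_h^{1/2}$ at fixed $p/p_0$, and the far tail is not described.
- The two stages are well separated only at small coupling, and longitudinal expansion is absent. We therefore give no estimates for RHIC or the LHC.

## References

1. V. Khachatryan, *Modified Kolmogorov wave turbulence in QCD matched onto "bottom-up" thermalization*, arXiv:0803.1356.
2. A. H. Mueller, A. I. Shoshi and S. M. H. Wong, *On Kolmogorov wave turbulence in QCD*, hep-ph/0607136.
3. P. Arnold and G. D. Moore, *The turbulent spectrum created by non-Abelian plasma instabilities*, hep-ph/0509226.
4. R. Baier, A. H. Mueller, D. Schiff and D. T. Son, *"Bottom-up" thermalization in heavy ion collisions*, hep-ph/0009237.
5. P. Arnold, J. Lenaghan and G. D. Moore, *QCD plasma instabilities and bottom-up thermalization*, hep-ph/0307325.
6. A. Kurkela and G. D. Moore, *Thermalization in weakly coupled nonabelian plasmas*, arXiv:1107.5050.
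7. A. Kurkela and E. Lu, *Approach to equilibrium in weakly coupled nonabelian plasmas*, arXiv:1405.6318.
8. J. Berges, *Nonthermal fixed points: Universal dynamics far from equilibrium*, arXiv:2611.37148.
9. Y. Mehtar-Tani, *Nonlocal wave turbulence in non-Abelian plasmas*, arXiv:1611.01527.
10. P. Arnold, G. D. Moore and L. G. Yaffe, *Effective kinetic theory for high temperature gauge theories*, hep-ph/0209353.
11. J.-P. Blaizot, J. Liao and Y. Mehtar-Tani, *The thermalization of soft modes in non-expanding isotropic quark gluon plasmas*, arXiv:1609.02580.
12. S. Barrera Cabodevila, C. A. Salgado and B. Wu, *Thermalization of gluons in spatially homogeneous systems*, arXiv:2206.12376.
13. S. G. Samko, A. A. Kilbas and O. I. Marichev, *Fractional Integrals and Derivatives*, Gordon and Breach (1993), §§5–6.
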